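# Dictators and triumvirates: strategyproof voting with quantile utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Frank and Roy studied efficient and strategyproof randomized voting for agents who evaluate a lottery by a quantile. They treated three alternatives and four ranges of parameters. For any number of agents, any number $m\ge3$ of alternatives and any parameter vector, we determine when the two axioms force dictatorship: exactly when the three largest parameters sum to less than one. Above this threshold we construct a Condorcet-consistent rule for three agents and prove a uniqueness theorem for it. For a common parameter, we determine when every rule has a dictator or a triumvirate. We also show that, with sufficiently many alternatives, the three-agent case is the only nontrivial case admitting an anonymous rule.

## 1. Model and results

There are $n\ge2$ agents, forming a set $N$, and $m\ge3$ alternatives, forming a set $A$. Agent $i$ has a fixed parameter $h_i\in[0,1)$ and reports a strict ranking $P_i$, whose top is denoted $t_i$. Put $q_i=1-h_i$. A *prefix* is a nonempty initial segment of a ranking.

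For a lottery $x$ on $A$, let $U_i(x)$ be the shortest prefix of $P_i$ with probability at least $q_i$. Its last element is agent $i$'s *representative*. This is equivalent to the definition in [1]. Agents compare lotteries by their representatives, so a shorter $U_i$ is better.

A *rule* $f$ maps profiles to lotteries. It is *efficient* if its output is never Pareto dominated by another lottery. It is *strategyproof* if no agent can improve her representative, computed with her true ranking, by misreporting. We call a rule **admissible** if it is both.

An alternative $a$ **wins** at a profile if it is every agent's representative. Thus everyone is indifferent between the output and electing $a$ with certainty.

- Agent $d$ is a **dictator** if $t_d$ always wins. The rule is then a *dictatorship*. This is deterministic dictatorship up to the agents' indifference, as in [1].
- Agent $d$ is a **weak dictator** if her own representative is always $t_d$.
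- Three agents form a **triumvirate** if an alternative wins whenever two of them rank it first.

### Previous results

The classical benchmarks are the Gibbard–Satterthwaite theorem [2, 3] and, for stochastic dominance, Gibbard's random dictatorship theorem [4]. See [5] for other ways of comparing lotteries.

For quantile utilities, the best result I know is Theorem 9 of Caragiannis, Frank and Roy [1]. It assumes **$m=3$** and states:

- If $\mathbf h\in[0,\frac13)^n$, every admissible rule is a dictatorship.
- If $\mathbf h\in[\frac13,\frac12)^n$, other admissible rules exist for $n\ge3$, but not for two agents with equal parameters.
- If $\mathbf h\in[\frac12,\frac23)^n$, the uniform lottery on the two plurality leaders is admissible.
- If $\mathbf h\in[\frac23,1)^n$, the uniform lottery is admissible.

Open Problem 1 of [1] asks for a characterization for all $m$, $n$ and $\mathbf h$.

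### New results

Let $\sigma$ be the sum of the three largest parameters, or of both parameters if $n=2$. We also use the condition
$$h_i+h_j<1\quad\text{for all }i\ne j.\tag{P}$$

**Theorem 1 (exact threshold).** For all $m\ge3$, $n\ge2$ and $\mathbf h\in[0,1)^n$:

(a) If $\sigma<1$, the admissible rules are exactly the dictatorships.

(b) If $\sigma\ge1$, some admissible rule is not a dictatorship. If (P) also holds, some admissible rule has no weak dictator.

For three agents, let $M_i(P)$ be the shortest prefix $B$ of $P_i$ such that no alternative is ranked above all of $B$ by both other agents. In the terminology of Elkind, Lang and Saffidine [6], this is her shortest prefix that is a Condorcet winning set.

**Theorem 2 (three agents).** Let $n=3$ and $m\ge3$.

(a) The sets $M_i(P)$ intersect pairwise. Consider the rule that chooses a uniformly random pair $\{i,j\}$ and then a uniformly random element of $M_i(P)\cap M_j(P)$. It is anonymous and neutral, and it elects a Condorcet winner with certainty whenever one exists. It is admissible for every $\mathbf h\in[\frac13,\frac12)^3$.

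(b) Suppose (P) holds and $\sigma\ge1$. A rule $f$ is admissible if and only if it is a dictatorship or $U_i(f(P))=M_i(P)$ for all $i$ and $P$.

**Theorem 3 (dictator or triumvirate).** Let $n\ge4$ agents have a common parameter $h\in[\frac13,\frac12)$. The following are equivalent:

- every admissible rule has a dictator or a triumvirate;
- either $m\ge6$, or $m\ge4$ and $h<\frac25$.

**Theorem 4 (weak dictators and anonymity).** Let all agents have a common parameter $h\in[0,1)$.

(a) An admissible rule with no weak dictator exists if and only if $n\ge3$ and $\frac13\le h<1-\frac1{\min(m,n)}$.

(b) For each $n$ there is $m_0(n)$ such that, for $m\ge m_0(n)$, an anonymous admissible rule exists if and only if
$$h\ge1-\tfrac1n,\qquad\text{or}\qquad n=3\ \text{ and }\ \tfrac13\le h<\tfrac12 .$$
For $h<\frac12$, the bound $m\ge6$ suffices.

The proofs use the classical ideas of decisive coalitions [7], adjacent swaps [4] and option sets [8]. The only outside theorem needed is Ramsey's [9], whose use against symmetry breaking is familiar from distributed computing [10].

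We do not reduce Theorem 1(a) to Gibbard–Satterthwaite. For $m\ge4$, an efficient lottery need not have a winner even when $\sigma<1$. Moreover, replacing a lottery by its winner can change its value to a misreporting agent.

## 2. Preliminaries

A string such as $abc$ denotes a ranking that begins with $a,b,c$. The rest of the ranking is arbitrary and is held fixed. When the rule and profile are clear, we write $U_i$ for $U_i(f(P))$.

The union bound gives:

**(I)** If $\sum_{i\in K}h_i<1$ and $x(B_i)\ge q_i$ for all $i\in K$, then $\bigcap_{i\in K}B_i\ne\emptyset$.

In particular, under (P) the sets $U_i$ intersect pairwise.

Given the other reports, agent $i$ can **secure** a set $B$ if some report of hers gives $B$ probability at least $q_i$. Securing $a$ means securing $\{a\}$. Every admissible rule has the following properties.

**(S)** If $i$ can secure a subset of a prefix $B$ of $P_i$, then $U_i\subseteq B$.

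This restates strategyproofness.

**(L)** If an agent swaps adjacent alternatives $u,v$ in her ranking, then either her representative is unchanged, or her old and new representatives both lie in $\{u,v\}$.

Indeed, suppose she swaps positions $k$ and $k+1$. For each $\ell\ne k$ the prefix of length $\ell$ is unchanged. By (S), $|U_i|\le\ell$ therefore holds at both profiles or at neither.

**(E)** If $a\in U_i$ for all $i$, then $a$ wins.

Otherwise, electing $a$ with certainty would be a Pareto improvement.

**Lemma 5.** Let $f$ be admissible and assume (P).

(i) If some agent's representative is her top, then that top wins.

(ii) If some $c$ is in everyone's top two and is someone's top, then some agent's top wins.

(iii) If $\sigma<1$ and $|U_i|\le2$ for some $i$, then some member of $U_i$ wins.

*Proof.* Part (i) follows from (I) and (E).

For (ii), if some $|U_i|=1$, apply (i). Otherwise every $U_i$ contains $c$, so $c$ wins.

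For (iii), by (i) we may assume $U_i=\{a,b\}$. If neither wins, (E) gives agents $j,k$ with $a\notin U_j$ and $b\notin U_k$. Then $U_i\cap U_j\cap U_k=\emptyset$, contradicting (I) for the set $\{i,j,k\}$. ∎

We also use **serial choice**, as [1] does for matchings. Start with a nonempty set $X$ of lotteries and a list of agents. Each agent in turn retains only her best remaining lotteries, and any survivor is returned. No lottery in $X$ is a Pareto improvement for the listed agents. A listed agent who can influence neither $X$ nor the list cannot gain by misreporting.

## 3. Constructions

**Lemma 6.** Assume (P), and let $K\subseteq N$. For each $i\in K$, let $\mathcal F_i$ be a family of subsets of $A$ that includes $A$ and depends only on the reports of $K\setminus\{i\}$. Let $M_i$ be the shortest prefix of $P_i$ in $\mathcal F_i$. Suppose that at every profile:

1. the set $X=\{x:x(M_i)\ge q_i\text{ for all }i\in K\}$ is nonempty;
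2. for each $i\in K$, every nonempty $B\notin\mathcal F_i$ is disjoint from $M_j$ for some $j\in K\setminus\{i\}$.

Then serial choice from $X$ by the agents outside $K$, in a fixed order, is admissible and gives $U_i=M_i$ for $i\in K$. If $K=N$, this applies to every selection from $X$.

*Proof.* By condition 2 and (I),
$$x\in X,\quad i\in K,\quad x(B)\ge q_i\quad\Longrightarrow\quad B\in\mathcal F_i.\tag{1}$$
Hence $U_i(x)=M_i$ for all $x\in X$ and $i\in K$.

A Pareto improvement on the output would lie in $X$, so it would leave the agents in $K$ indifferent. Serial choice excludes such an improvement.

If $i\in K$ misreports, $\mathcal F_i$ does not change. By (1) at the new profile, every prefix of her true ranking with probability at least $q_i$ belongs to $\mathcal F_i$. Such a prefix contains her truthful $M_i$, so she does not gain. Agents outside $K$ cannot influence $X$. ∎

Write $V_i(B)$ for the set of alternatives that $i$ ranks above every member of $B$. It is the longest initial segment of $P_i$ disjoint from $B$, and it may be empty. It grows when $B$ shrinks, and $V_i(\emptyset)=A$.

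For $\{i,j,k\}=\{1,2,3\}$, put
$$\mathcal F_i=\{B:V_j(B)\cap V_k(B)=\emptyset\}.\tag{2}$$
The resulting sets $M_i$ are those of Theorem 2.

**Lemma 7.** These sets $M_i$ intersect pairwise, and condition 2 of Lemma 6 holds.

*Proof.* Suppose $M_i\cap M_j=\emptyset$. Let $z$ be $k$'s favourite in $M_i\cup M_j$, say $z\in M_j$. Then $z\in V_k(M_i)$. Also $z\in V_j(M_i)$, because $M_j$ is a prefix disjoint from $M_i$. This contradicts $M_i\in\mathcal F_i$.

Now let $B\notin\mathcal F_i$, so that $C_j=V_j(B)$ and $C_k=V_k(B)$ intersect. By symmetry, assume that $i$'s favourite in $C_j\cup C_k$ lies in $C_j$. Then $V_i(C_j)$ is disjoint from $C_k$. On the other hand, $V_k(C_j)\subseteq C_k$, because $C_j$ meets the prefix $C_k$. Thus $C_j\in\mathcal F_j$. It follows that $M_j\subseteq C_j$, and $C_j$ is disjoint from $B$. ∎

**Proof of Theorem 2(a).** The rule gives each $M_i$ probability at least $\frac23\ge q_i$. It is therefore admissible by Lemmas 6 and 7. Anonymity and neutrality are immediate.

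If $a$ is a Condorcet winner, the sets $V_i(\{a\})$ are pairwise disjoint. Hence the prefix of $P_i$ ending at $a$ belongs to $\mathcal F_i$. Both other agents rank $a$ above all of any shorter prefix, so no shorter prefix belongs to $\mathcal F_i$. Thus $M_i=V_i(\{a\})\cup\{a\}$, and every pairwise intersection is $\{a\}$. ∎

**Proof of Theorem 1(b).** If (P) fails, then $q_i+q_j\le1$ for some $i\ne j$. Use serial choice by all agents from all lotteries, starting with $i$ and $j$. This rule is admissible and always gives both agents their tops, so it is not a dictatorship.

If (P) holds, then $n\ge3$. Let $K=\{1,2,3\}$ have the three largest parameters, and use (2). For each $\{i,j,k\}=K$, place weight $h_i/\sigma\le h_i$ on an element of $M_j\cap M_k$. These three weights form a lottery in $X$, so Lemma 6 gives an admissible rule.

When the agents in $K$ report $abc$, $bca$ and $cab$, their representatives are $b$, $c$ and $a$. No alternative wins, so by Lemma 5(i) no agent in $N$ gets her top. ∎

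## 4. The dictatorship theorem

**Lemma 8.** Let $f$ be admissible and assume (P). There is a family $\mathcal W$ of coalitions, containing $N$ and exactly one of each complementary pair, with the following property. If $S\in\mathcal W$, all of $S$ rank $a$ first, and all other agents share a top, then $a$ wins.

*Proof.* A unanimous top wins by (E). Fix a nonempty proper coalition $S$, put $T=N\setminus S$, and take $a\ne b$. Let $D(S,a,b)$ be the set of profiles where $S$ ranks $a$ first and $T$ ranks $b$ first.

We first show that either $a$ wins throughout $D(S,a,b)$ or $b$ does. Start with $S$ reporting $ab$ and $T$ reporting $ba$. By Lemma 5(ii), $a$ or $b$ wins. By symmetry, say $a$ does.

Change the rankings in $T$, one at a time, to arbitrary rankings with top $b$. Lemma 5(ii) continues to apply, with $c=b$. By (S), the moving agent cannot obtain $b$, so $a$ keeps winning. Then change the rankings in $S$, one at a time, to arbitrary rankings with top $a$. By (S) and Lemma 5(i), $a$ still wins.

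Let $\mathcal W_{ab}$ consist of the $S$ for which $a$ wins on $D(S,a,b)$. We have shown that
$$S\in\mathcal W_{ab}\iff N\setminus S\notin\mathcal W_{ba}.\tag{3}$$

Take $S\in\mathcal W_{ab}$ and $c\notin\{a,b\}$. Let $S$ report $ac$ and $T$ report $bc$, so that $a$ wins. Let the members of $T$ swap $b$ and $c$ one at a time. After each swap, some alternative wins by Lemma 5(ii), and it is $a$ by (L). Thus $S\in\mathcal W_{ac}$.

So $\mathcal W_{ab}=\mathcal W_{ac}$ for all distinct $a,b,c$, and (3) then gives $\mathcal W_{ab}=\mathcal W_{cb}$. Since $m\ge3$, all these families coincide. Add $N$ to the common family to obtain $\mathcal W$. ∎

**Proof of Theorem 1(a).** Under (P), every dictatorship is admissible. Indeed, any lottery giving the dictator $d$ her top has $t_d\in U_j$ for every $j\ne d$, whatever $j$'s ranking. This excludes both Pareto improvements and manipulations.

Conversely, let $f$ be admissible and $\sigma<1$.

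*Step 1: $\mathcal W$ contains a singleton.* Let $S$ be a minimal member of $\mathcal W$. It is nonempty and proper. Suppose $|S|\ge2$, choose $i\in S$, and put $T=N\setminus S$. By minimality, $T\cup\{i\}\in\mathcal W$. Consider the profile
$$S\setminus\{i\}:\ abc,\qquad T:\ bca,\qquad i:\ cab.$$
Whenever everyone's top three are $\{a,b,c\}$, some alternative wins. This follows from Lemma 5(iii) if some $|U_j|\le2$, and from (E) otherwise.

Agent $i$ can secure $a$ by ranking it first. So the winner at the displayed profile is $a$ or $c$.

- If $a$ wins, let the members of $T$ swap $b,c$ one at a time. By (L), $a$ keeps winning. At the end this contradicts $T\cup\{i\}\in\mathcal W$.
- If $c$ wins, let the members of $S\setminus\{i\}$ swap $a,b$ one at a time. By (L), $c$ keeps winning. At the end everyone except $i$ ranks $b$ first. Hence $\{i\}\in\mathcal W$, contradicting minimality.

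Thus $\{d\}\in\mathcal W$ for some $d$.

*Step 2: $d$ is a dictator.* For a profile $Q$ of the other agents, let $O(Q)$ be the set of alternatives that $d$ can secure. By (S) and Lemma 5(i), when $d$ ranks $a$ first, $a$ wins if and only if $a\in O(Q)$.

If the other agents share a top, then $O(Q)=A$. Adjacent swaps connect all profiles. It therefore suffices to prove the following: if $O(Q)=A$, and $Q'$ arises when an agent $j$ changes an adjacent pair $u\succ v$ to $v\succ u$, then $O(Q')=A$.

First, $O(Q')$ is either empty or all of $A$. Let $y\in O(Q')$, and take $a\ne y$ with $\{a,y\}\ne\{u,v\}$. Let $d$ report $ay$. Against $Q$, $a$ wins. Against $Q'$, we have $U_d\subseteq\{a,y\}$, so $a$ or $y$ wins by Lemma 5(iii). Property (L) for $j$ excludes $y$, so $a\in O(Q')$. The complete graph on $A$ with the edge $\{u,v\}$ removed is connected, which proves the assertion.

Now suppose $O(Q')=\emptyset$. If $u$ is not $j$'s top in $Q$, let $d$ rank $t_j$ first. Then $t_j$ wins against $Q$. By (S) for $j$, it also wins against $Q'$, a contradiction.

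So $u,v$ are $j$'s top two. Let $d$ report $uv$. Against $Q$, $u$ wins. Against $Q'$, (L) and Lemma 5(iii) show that $u$ or $v$ wins. Since $u\notin O(Q')$, the winner is $v$. As $v$ is now $j$'s top, its probability is at least $q_j$. As $v\notin O(Q')$, its probability is less than $q_d$. Hence $q_j<q_d$.

Finally, let $d$ rank $v$ first. Against $Q$, the probability of $v$ is at least $q_d>q_j$, so $j$ can secure $v$. By (S) for $j$, the alternative $v$ wins against $Q'$. Thus $v\in O(Q')$, a contradiction. ∎

**Proof of Theorem 2(b).** Dictatorships are admissible, as shown above. The other listed rules are admissible by Lemmas 6 and 7. Conversely, let $f$ be admissible.

*Case 1: $\mathcal W$ contains a singleton, say $\{1\}$.* Consider a profile with $t_1=a$ and $t_2,t_3\ne a$. If agent 3 instead ranks $t_2$ first and $a$ last, then $a$ wins by Lemma 8. By (S), she cannot secure $A\setminus\{a\}$. Hence $a\in U_3$ at the original profile. Symmetrically $a\in U_2$, so $a$ wins.

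It follows that $\{2\},\{3\}\notin\mathcal W$, since otherwise the same argument would give two winners at a profile with three distinct tops. So $\{1,2\},\{1,3\}\in\mathcal W$. This covers the remaining profiles, and agent 1 is a dictator.

*Case 2: $\mathcal W$ contains all pairs.* Then each agent can secure either other agent's top. We show that agent $i$ can secure only sets in the family $\mathcal F_i$ of (2).

Suppose $j$ and $k$ both rank $z$ above all of a nonempty set $B$. Let $i$ rank $B$ first, followed by $z$. If $j$ moves $z$ to her top, both $i$ and $k$ can secure $z$. Then $U_i\subseteq B\cup\{z\}$, and $U_k$ is disjoint from $B$. These two sets intersect, so both contain $z$, and $z$ wins.

Thus $j$ can secure $z$. With her original ranking, $U_j$ is therefore disjoint from $B$, which forces $U_i\not\subseteq B$. By (S), $i$ cannot secure $B$.

Consequently $U_i\in\mathcal F_i$, and hence $U_i\supseteq M_i$, at every profile. The proof of Theorem 1(b) gives a lottery attaining all three sets $M_i$. Efficiency forces $U_i=M_i$. ∎

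## 5. Proof of Theorem 3

Throughout this section, all agents have the same $q=1-h\in(\frac12,\frac23]$.

### 5.1 Reduction to four agents

Say that a coalition is *decisive* if $a$ wins whenever all its members rank $a$ first.

For an admissible rule, every $S\in\mathcal W$ is decisive. To see this, let $S$ rank $a$ first, and let all other agents share a top and rank $a$ last. Then $a$ wins. Change the other agents' rankings arbitrarily, one at a time. Just before her change, the moving agent ranks $a$ last and has $a$ as her representative. She therefore cannot secure $A\setminus\{a\}$, so the new lottery has $x(a)>h$. Every $U_i$ then contains $a$, and $a$ still wins.

Two disjoint coalitions cannot both be decisive. So $\mathcal W$ is exactly the family of decisive coalitions. In particular, it is closed under supersets and its members intersect pairwise.

If $\mathcal W$ contains a singleton, there is a dictator. If all its minimal members are pairs, they form a star or a triangle. A star is impossible, since neither its centre nor the complement of its centre would belong to $\mathcal W$. A triangle is a triumvirate.

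Suppose, then, that there is neither a dictator nor a triumvirate. Some minimal $S\in\mathcal W$ has $|S|\ge3$. Partition it into nonempty sets $N_1,N_2,N_3$, and put $N_0=N\setminus S$. By minimality, $N_0\cup N_i\in\mathcal W$ for $i=1,2,3$, and $N_0\ne\emptyset$.

Let each block report a common ranking. This defines a rule for four agents $0,1,2,3$, which is clearly efficient. It is also strategyproof: change a block's reports one member at a time, and note that no step improves the representative under the block's true ranking. In this rule,
$$\{0,1\},\quad\{0,2\},\quad\{0,3\},\quad\{1,2,3\}\quad\text{are decisive.}\tag{4}$$
In particular, agents $1,2,3$ can secure $t_0$, and agent 0 can secure each of $t_1,t_2,t_3$.

**Lemma 9.** In this four-agent rule, if agents $1,2,3$ all rank $z$ above all of a nonempty set $Y$, then agent 0 cannot secure $Y$.

*Proof.* Let agent 0 rank $Y$ first, followed by $z$. Let $r$ be the number of agents among $1,2,3$ whose top is not $z$. We show by induction on $r$ that $U_0\not\subseteq Y$, and that $z$ wins if $r\le2$. The lemma then follows from (S).

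The case $r=0$ follows from (4). Let $r\ge1$. By induction, each of the $r$ agents $j$ can secure $z$ by moving it to her top. So her $U_j$ is disjoint from $Y$, and $U_0\not\subseteq Y$.

If $r\le2$, agent 0 can also secure $z$, so $U_0=Y\cup\{z\}$. Each of those $r$ sets $U_j$ meets $U_0$ and hence contains $z$. The remaining agents rank $z$ first. By (E), $z$ wins. ∎

### 5.2 Contradiction when $q>3/5$ and $m\ge4$

Consider the profile
$$0:\ abc,\qquad1:\ za,\qquad2:\ zb,\qquad3:\ cza.$$
By (4) and (S), we have $U_0\subseteq\{a,b,c\}$, $U_1\subseteq\{z,a\}$ and $U_3\subseteq\{c,z\}$.

Suppose agent 2 instead reports $bza$. Agent 0 can secure $b$ but, by Lemma 9, not $a$. Thus $U_0=\{a,b\}$. The sets $U_1$ and $U_3$ meet $U_0$, so they contain $a$. Since $a$ does not win, $a\notin U_2$. Hence agent 2 can secure $\{z,b\}$.

The lottery $x$ at the displayed profile therefore satisfies
$$5q\le2x(\{a,b,c\})+x(\{z,a\})+x(\{z,b\})+x(\{z,c\})\le3,$$
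a contradiction.

### 5.3 Contradiction when $q\le3/5$ and $m\ge6$

Let $P$ be the profile
$$0:\ abc,\qquad1:\ uva,\qquad2:\ uwb,\qquad3:\ cvwa.$$
We use the two lotteries
$$x^*=\tfrac25a+\tfrac15(b+u+w),\qquad y^*=\tfrac25u+\tfrac15(v+w+a).$$
In every profile below, agent 0 ranks $a$ first. Hence $U_1\subseteq\{u,v,a\}$ and $U_3\subseteq\{c,v,w,a\}$.

*At $P$, agent 2 can secure $\{u,w,b\}$.* Let her report $buwva$. Agent 0 can secure $b$ but, by Lemma 9 with $z=v$, not $a$. So $U_0=\{a,b\}$. Pairwise intersection gives $U_1=\{u,v,a\}$ and $U_3=\{c,v,w,a\}$. The lottery $x^*$ gives probability $\frac35$ to each of these three sets and to $\{b,u,w\}$. Efficiency forces $U_2\subseteq\{b,u,w\}$.

*At $P$, agent 0 cannot secure $\{a,b\}$.* Let agent 0 report $abu$ and agent 2 report $uwvb$. Agent 0 can secure $u$ but, by Lemma 9 with $z=v$, not $\{a,b\}$. So $U_0=\{a,b,u\}$. Pairwise intersection gives first $U_3=\{c,v,w,a\}$, and then $U_1\supseteq\{u,v\}$ and $U_2\supseteq\{u,w\}$.

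The lottery $y^*$ gives probability $\frac35$ to each of $U_0$, $U_3$, $\{u,v\}$ and $\{u,w\}$. Efficiency forces $U_2=\{u,w\}$. Now let agent 2 return to $P_2$. By (S), we still have $U_2\subseteq\{u,w\}$, so $U_0\not\subseteq\{a,b\}$. The assertion follows from (S) for agent 0.

At $P$, agent 0 can secure $c$. The two assertions and pairwise intersection now give
$$U_0=\{a,b,c\},\qquad U_1=\{u,v,a\},\qquad U_2=\{u,w,b\}.$$
If $U_3\subseteq\{c,v,w\}$, then every alternative lies in at most two of the four sets. This gives $4q\le2$, which is false. So $U_3=\{c,v,w,a\}$. But then $x^*$ improves agent 0 and harms nobody, a contradiction.

Sections 5.2 and 5.3 show that there is a dictator or a triumvirate whenever $m\ge6$, or $m\ge4$ and $h<\frac25$.

### 5.4 A rule in the remaining cases

Suppose that either $m=3$, or $m\le5$ and $q\le\frac35$. Label four of the agents $K=\{0,1,2,3\}$. Call three sets *linked* if they intersect pairwise. For $\{i,j,k\}=\{1,2,3\}$, define
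$$\mathcal F_0=\{B:\ V_1(B),V_2(B),V_3(B)\text{ are not linked}\},$$
$$\mathcal F_i=\{B:\ B,\ V_j(V_0(B)),\ V_k(V_0(B))\text{ are linked}\}.$$
Each family includes $A$, excludes $\emptyset$, and does not depend on its own agent's report. We verify the conditions of Lemma 6, using the symmetry among $1,2,3$.

*Condition 2 for agent 0.* Let $B\notin\mathcal F_0$, so that the sets $C_i=V_i(B)$, $i=1,2,3$, are linked. Say agent 0's favourite in their union lies in $C_1$. Then $V_0(C_1)$ is disjoint from $C_2\cup C_3$, so $V_j(V_0(C_1))\supseteq C_j$ for $j=2,3$. Thus $C_1\in\mathcal F_1$, and $M_1$ is disjoint from $B$.

*Condition 2 for agent 1.* Let $B\notin\mathcal F_1$ be nonempty, and put $Y=V_0(B)$. If $Y\in\mathcal F_0$, then $M_0\subseteq Y$ is disjoint from $B$.

Otherwise $V_1(Y),V_2(Y),V_3(Y)$ are linked. Since $B\notin\mathcal F_1$, it is disjoint from one of the last two, say $V_2(Y)$. In particular, $Y\ne\emptyset$. Let $z$ be agent 2's favourite in $Y$. The prefix $C=V_2(Y)\cup\{z\}$ is disjoint from $B$, and $V_0(C)\subseteq Y$. Hence $V_j(V_0(C))\supseteq V_j(Y)$ for $j=1,3$. So $C\in\mathcal F_2$, and $M_2$ is disjoint from $B$.

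*The four sets $M_i$ intersect pairwise.* Put $Y=V_0(M_1)$, so that $M_1,V_2(Y),V_3(Y)$ are linked.

If $M_0\cap M_1=\emptyset$, then $M_0\subseteq Y$. These three linked sets are then contained in $V_1(M_0),V_2(M_0),V_3(M_0)$ respectively. This contradicts $M_0\in\mathcal F_0$.

If $M_1\cap M_2=\emptyset$, we may assume that agent 0's favourite in their union lies in $M_2$. It then lies in $Y$, so $V_2(Y)\subseteq M_2$ is disjoint from $M_1$, again a contradiction.

*Condition 1.* First let $m=3$. If some $M_i$ is a singleton, elect its element. Otherwise, the uniform lottery gives every $M_i$ probability at least $\frac23$.

Now let $m\le5$ and $q\le\frac35$. There are six pairwise intersections, so some alternative lies in three of the sets. Give it weight $\frac25$. For each of those three sets, put weight $\frac15$ on a point of its intersection with the fourth set. Every $M_i$ receives at least $\frac35$.

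Lemma 6 now gives an admissible rule. If agent 0 and some $i\in\{1,2,3\}$ rank $a$ first, then $\{a\}\in\mathcal F_0$. If agents $1,2,3$ do, then $\{a\}\in\mathcal F_1$. So (4) holds, by Lemma 5(i).

A dictator would belong to all four coalitions in (4), and a triumvirate would have at least two members in each. Both are impossible. ∎

## 6. Proof of Theorem 4

Write $q=1-h$.

### 6.1 Weak dictators

If $q\le1/\min(m,n)$, the uniform lottery on the distinct tops gives everyone her top. Efficiency then makes every agent a weak dictator. For $h<\frac12$, part (a) follows from Theorem 1.

In the remaining case, $k=\lfloor1/q\rfloor$ satisfies $2\le k<\min(m,n)$. Write $A=\{a_1,\dots,a_m\}$, and use the following rule.

- If agent 1 or agent 2 ranks $a_1$ first, apply serial choice to $\{x:x(a_1)\ge q\}$ in the order $3,\dots,n,1,2$.
- Otherwise, apply serial choice to all lotteries in the order $1,\dots,n$, with one exception: if $t_1=a_j$ and $3\le j\le k$, move agent $j$ to the end.

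The rule is efficient, because in the first case any Pareto improvement must retain $x(a_1)\ge q$.

Agents $3,\dots,n$ cannot influence the starting set or the order. The same holds for either of agents 1 and 2 when the other ranks $a_1$ first. When the other does not, she obtains her top by reporting truthfully, since $2q\le1$. So the rule is strategyproof.

Any $k$ distinct tops can each receive probability $q$, but $k+1$ cannot. We use this to deny each agent her top at some profile.

- For agent 1 or 2, let the other rank $a_1$ first, and give agents $1,\dots,k+1$ distinct tops.
- For $j\ge3$, let $t_1=a_j$ if $j\le k$, and $t_1=a_2$ otherwise. Choose $t_2\notin\{a_1,t_1\}$. Then $j$ is not among the first $k$ agents in the order. Give those $k$ agents and $j$ distinct tops.

Thus there is no weak dictator. ∎

### 6.2 Anonymity

If $nq\le1$, electing the top of a uniformly random agent gives everyone her top, so this rule is anonymous and admissible. Theorem 2(a) gives the other positive case.

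For $h<\frac12$ and $m\ge6$, Theorems 1 and 3 exclude all other cases. A dictatorship is not anonymous. An anonymous rule with a triumvirate and $n\ge4$ would have two disjoint decisive pairs.

It remains to exclude $1/n<q\le\frac12$ for large $m$. Suppose $f$ is anonymous and admissible.

*Choice of constants.* By Ramsey's theorem [9], there is $R=R(n)$ with the following property. For every four-colouring of the $(n-1)$-subsets of $\{1,\dots,R\}$, some $n$-set has all its $(n-1)$-subsets of one colour. Put $\varepsilon=1/(4R^n)$, choose $\ell$ with $(1-\varepsilon)^\ell\le\varepsilon$, and assume
$$m\ge m_0(n):=4R^2\ell^2+1.$$

*A pool of rankings.* Fix $z\in A$. Independently for each $r\le R$, draw $\ell$ independent uniform elements of $A\setminus\{z\}$, and let $L_r$ be the set drawn. Let the ranking $Q_r$ list $L_r$ in order of first appearance, then $z$, and then the other alternatives in a fixed order. Its top $t_r$ is uniform on $A\setminus\{z\}$.

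For an $(n-1)$-set $I$, let $O_I$ be the set of alternatives that the remaining agent can secure against the rankings $(Q_s)_{s\in I}$. Anonymity makes this well defined. Call $I$ *large* if $|O_I\setminus\{z\}|\ge\varepsilon(m-1)$, and *small* otherwise.

With positive probability, all of the following hold:

1. The sets $L_r$ are pairwise disjoint.
2. If $I$ is large and $r\notin I$, then $L_r\cap O_I\ne\emptyset$.
3. If $I$ is small and $r\notin I$, then $t_r\notin O_I$.

Indeed, property 1 fails with probability at most $R^2\ell^2/(m-1)\le\frac14$. For $r\notin I$, the draws for $r$ are independent of $O_I$. So each of properties 2 and 3 fails for a given pair $(I,r)$ with probability at most $\varepsilon$. There are at most $R^n$ pairs, so the total failure probability is at most $\frac34$. Fix a pool with all three properties.

*The contradiction.* Colour each $I$ according to whether it is large and whether $z\in O_I$. Take an $n$-set $J$ whose $(n-1)$-subsets all have one colour. Consider the profile $(Q_r)_{r\in J}$, indexing the agents by $J$.

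If these subsets are large, each agent $r$ can secure a member of $L_r$, so $U_r\subseteq L_r$. Disjointness gives $nq\le1$, which is false. Hence they are small, and by property 3 nobody gets her top.

We claim that $U_r\not\subseteq L_r$ for every $r\in J$. Suppose that $U_r\subseteq L_r$. By the colouring, there are two cases.

- *Every agent can secure $z$.* Then $U_s\subseteq L_s\cup\{z\}$ for all $s$. Moving all probability on $L_r$ to $t_r$ improves agent $r$ and harms nobody. This contradicts efficiency.
- *No agent can secure $z$.* Let agent $r$ move $z$ to her top. By (S), the new lottery gives $L_r\cup\{z\}$ probability at least $q$, while it gives $z$ probability less than $q$. Everyone now ranks $z$ above all of $L_r$. Moving all probability on $L_r$ to $z$ improves agent $r$ and harms nobody. This again contradicts efficiency.

So every $U_r$ contains $z$, and nobody gets her top. Since $q\le\frac12$, the lottery $\frac12z+\frac12t_r$ is a Pareto improvement for any $r\in J$. This contradiction completes the proof. ∎

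## 7. What remains open

Theorem 1 settles when dictatorship is forced, for all $m\ge3$, $n\ge2$ and $\mathbf h$. Theorems 1 and 2 also describe every admissible rule when $\sigma<1$, and when $n=3$ and (P) holds.

In the other cases we do not list all admissible rules, so that part of Open Problem 1 of [1] remains open. Our value of $m_0(n)$ for $h\ge\frac12$ comes from Ramsey's theorem, and we do not know the smallest possible value.
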